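\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Discussion}[Theorem]{Discussion}
\numberwithin{equation}{section}

\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}
\def\HH{\mathbb H}
\def\lto{\longrightarrow}
\DeclareMathOperator{\ord}{o}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Sharp bounds for the integral dependence of iterated socles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a regular local ring of dimension $d\ge 2$, let $I$ be an ideal, and let $o_i$ be the order of the $i$th map in a minimal free resolution of $R/I$. When $R$ contains a field, Corso, Goto, Huneke, Polini, and Ulrich proved that the iterated socle $K=I:\m^s$ satisfies $K^2=IK$ for $s\le o_d-1$. We determine the exact ranges that the orders of all the maps guarantee. Put $\tau_i=\sum_{l>i}(o_l-1)$. In any characteristic, $K$ is integral over $I$ if $s\le\tau_1$, and $K^2=IK$ if in addition $2s\le \tau_i+\tau_{d+1-i}+1$ for $2\le i\le d-1$. Both bounds are sharp for every sequence $o_2,\ldots,o_d$, already for homogeneous $\m$-primary ideals. The first bound holds for all ideals in all formally equidimensional local rings. As an application we prove the theorem of Watanabe and Yoshida on parameter ideals in mixed characteristic.
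\end{abstract}

\maketitle

\section{Introduction}

The {\it iterated socles} of an ideal $I$ in a Noetherian local ring $(R,\m)$ are the ideals $K=I:\m^s$. They form an ascending chain that leads from $I$ to its saturation. The first members of the chain often lie in the integral closure $\overline I$, and often they even have {\it reduction number at most one}, meaning that $K^2=IK$. Colon ideals are much easier to compute than integral closures, so one would like to know where along the chain these two properties break down.

\medskip

The subject goes back to Burch \cite{B}. For parameter ideals, reduction number one was studied in \cite{CPV,CP,PU}, and Wang \cite{W} proved it for $s\le \ord(I)-1$ in regular rings of dimension at least two. Here $\ord(I)=\sup\{t\mid I\subset \m^t\}$ is the {\it order} of $I$. Corso, Goto, Huneke, Polini, and Ulrich passed from parameter ideals to arbitrary ideals. If $R$ is a regular local ring of dimension $d\geq 2$ containing a field and $(F_\bullet,\varphi_\bullet)$ is a minimal free resolution of $R/I$, they show that $K^2=IK$ for $s\le \ord(I_1(\varphi_d))-1$ \cite[Theorem 2.4]{CGHPU}.

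For parameter ideals, integral dependence by itself is known to last longer. Let $R$ be Cohen--Macaulay of dimension $d\ge2$ and let $Q\subset\m^t$ be a parameter ideal. Watanabe and Yoshida \cite[Theorem 6.2]{WY} proved in characteristic $p$ that $Q:\m^{(d-1)(t-1)}\subset \overline Q$, and that the exponent can be raised by one if $R$ is not regular. They asked whether the hypotheses on the characteristic and on Cohen--Macaulayness can be removed \cite[Questions 8.1 and 8.2]{WY}. Asgharzadeh \cite{A} recently extended their theorem to all rings containing a field and to some cases in mixed characteristic. He also gave a counterexample in a ring that is not equidimensional.

The bound of \cite{CGHPU} sees only the last map of the resolution, whereas the bound of \cite{WY} grows with its length. This suggests the following problem:

\smallskip
\centerline{\it Which values of $s$ are guaranteed by the orders of all the maps in the resolution?}
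\smallskip

\noindent We solve it for integral dependence and for reduction number one. Throughout the article $d\geq 2$, and $o_2,\ldots,o_d$ are positive integers, which serve as lower bounds for the orders of the ideals $I_1(\varphi_2),\ldots,I_1(\varphi_d)$. We set
\[
\tau_i=\sum_{l=i+1}^d(o_l-1)\quad (1\le i\le d),\qquad
\mu=\min\big(\{2\tau_1\}\cup\{\tau_i+\tau_{d+1-i}\mid 2\le i\le d-1\}\big).
\]

\medskip

In Section 2 we prove that for every regular local ring of dimension $d$,
\[
\m^sK=\m^sI\ \text{ and }\ K\subset\overline I\quad\text{if } s\le\tau_1,
\qquad\qquad K^2=IK\quad\text{if } s\le\lceil\mu/2\rceil
\]
(see Corollary~\ref{regular}). Since $\mu\ge 2(o_d-1)$, this contains \cite[Theorem 2.4]{CGHPU} and extends it to mixed characteristic. The new range for reduction number one is strictly larger as soon as $o_i\geq2$ for some $i$ with $\lceil d/2\rceil<i<d$. For instance, if $d\ge3$ and all $o_i$ equal $t$, the bound $t-1$ is replaced by $\lceil (d-1)(t-1)/2\rceil$ for reduction number one and by $(d-1)(t-1)$ for integral dependence. The proof works whenever $\gr_\m(R)$ is Gorenstein and $I$ has finite projective dimension, and the ranges grow with the singularity of $R$ (see Theorem~\ref{main}). For singular rings, the range $s\le o_d$ is announced without proof in \cite{CGHPU}, together with further results on integrality; we know of no published account of them.

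\medskip

In Section 3 we show that neither bound can be improved, for any $d$, any sequence $o_2,\ldots,o_d$, and any residue field (see Theorem~\ref{sharp}). The examples are homogeneous $\m$-primary ideals, built from the pure resolutions of Eisenbud and Schreyer \cite{ES}.

\medskip

In Section 4 we remove the hypotheses on the ring from the statement about integral dependence. The containment $I:\m^{\tau_1}\subset\overline I$ holds for every ideal in every formally equidimensional local ring of dimension $d$. The exponent can be raised by one if $R$ is not regular and $I$ has finite projective dimension (see Theorem~\ref{general}). This answers the first question of Watanabe and Yoshida in full. It also shows that for the exponent $(d-1)(t-1)$, formal equidimensionality can replace Cohen--Macaulayness (see Corollary~\ref{WY}).

\medskip

Our method is to pull the resolution back to the blowup of $\m$ and to divide each map by a power of the exceptional divisor. Cohomology on blowups has been applied to related problems by Lipman \cite{L2} and by Lazarsfeld and Lee \cite{LL}. Our treatment of products is a local relative of the graded estimates of Eisenbud, Huneke, and Ulrich \cite{EHU}. Section 4 follows Roberts \cite{Ro} in using a vanishing theorem as a substitute for the Cohen--Macaulay property; the vanishing theorems are those of \cite{Bh,BMP,M}. For basic facts on integral closure see \cite{SH}.

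\section{Reduction number one}

In this section $(R,\m,k)$ is a Noetherian local ring of dimension $d\ge2$ whose associated graded ring $G=\gr_\m(R)$ is Gorenstein. Then $R$ is Gorenstein as well. Write $\omega_G\cong G(-b)$ and put $c=d-b$. The integer $c\geq 0$ is the degree of the $h$-polynomial of $G$. It is $0$ if $R$ is regular and $e-1$ if $R$ is a hypersurface of multiplicity $e$.

Let $Y$ be the blowup of $\m$ and let $E={\rm Proj}(G)$ be the exceptional divisor, so that $\m\cO_Y=\cO_Y(-E)$. The punctured spectrum of $R$ is $U=Y\setminus E$. The module $H=H^{d-1}(U,\cO_U)=H^d_\m(R)$ is an injective envelope of $k$. With the convention $\m^n=R$ for $n\le0$, we set
\[
H_n=0:_H\m^{\,n-b+1}.
\]
Thus $H_n=0$ for $n<b$, and $H_b\cong k$ is the socle of $H$. We first record two standard computations.

\begin{Proposition}\label{blowup}
For every $n\in\mathbb Z$, restriction to $U$ identifies $H^0(Y,\cO_Y(nE))$ with $\m^{-n}$ and $H^{d-1}(Y,\cO_Y(nE))$ with $H_n$. The other cohomology modules of $\cO_Y(nE)$ vanish.
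\end{Proposition}

\begin{proof}
For $n\ll0$ one has $H^0(\cO_Y(nE))=\m^{-n}$ and no higher cohomology. We use ascending induction on $n$ and the exact sequence
\[
0\lto\cO_Y((n-1)E)\lto\cO_Y(nE)\lto\cO_E(-n)\lto0 .
\]
The sheaf $\cO_E(-n)$ has $H^0=G_{-n}$, $H^{d-1}\cong{\rm Hom}_k(G_{n-b},k)$, and no other cohomology. As $\m^{-n}\subset H^0(\cO_Y(nE))$ maps onto $G_{-n}$, we obtain the assertions in cohomological degrees other than $d-1$, together with exact sequences
\[
0\lto H^{d-1}(\cO_Y((n-1)E))\lto H^{d-1}(\cO_Y(nE))\lto {\rm Hom}_k(G_{n-b},k)\lto0 .
\]
The direct limit of the modules $H^{d-1}(\cO_Y(nE))$ is $H$. Hence the $n$th one is a submodule of $H$ that is annihilated by $\m^{n-b+1}$ and has the same length as $R/\m^{n-b+1}$. By Matlis duality it is $H_n$.
\end{proof}

Below, in a complex of sheaves $\cL_d\to\cdots\to\cL_1$ the term $\cL_i$ has cohomological degree $1-i$, and $\HH$ denotes hypercohomology.

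\begin{Proposition}\label{sequence}
Let $\cL:\cL_d\to\cdots\to\cL_1$ be a complex of quasi-coherent sheaves on a scheme. Assume that $H^q(\cL_i)=0$ for all $i$ and all $q\ne0,d-1$. There is a natural exact sequence
\[
H^0(\cL_1)\lto\HH^0(\cL)\lto H^{d-1}(\cL_d)\lto H^{d-1}(\cL_{d-1}).
\]
\end{Proposition}

\begin{proof}
The spectral sequence $E_1^{p,q}=H^q(\cL_{1-p})\Rightarrow\HH^{p+q}(\cL)$ is concentrated in the rows $q=0,d-1$ and the columns $1-d\le p\le0$. Hence it degenerates at $E_2$. The only terms of total degree zero are $E_2^{0,0}$ and $E_2^{1-d,d-1}$.
\end{proof}

The next discussion realizes the iterated socle by a complex on $Y$.

\begin{Discussion}\label{model}
Let $I$ be a proper ideal of finite projective dimension and let $(F_\bullet,\varphi_\bullet)$ be a minimal free resolution of $R/I$. Assume that $I_1(\varphi_i)\subset\m^{o_i}$ for $2\le i\le d$. Fix $s\ge0$, write $K=I:\m^s$, and put
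\[
n_i=s-c-\tau_i+i-1\qquad(1\le i\le d).
\]
Notice that $n_i-n_{i-1}=o_i$ and that $H_{n_d}=0:_H\m^s$.

We choose decompositions $F_i=P_i\oplus P'_i$ into free modules. Set $P_d=F_d$ and $P_1=F_1$. For $2\le i\le d-1$ we proceed by descending induction. Write $o=o_{i+1}$, and let $w_1,w_2,\ldots$ be a minimal generating set of $\m^o$. For $e\in P_{i+1}$ write
\begin{equation}\label{coeff}
\varphi_{i+1}(e)=\sum_\nu w_\nu e_\nu\quad\text{with } e_\nu\in F_i .
\end{equation}
The classes of the $e_\nu$ in $F_i\otimes k$ depend only on $e$. Let $P_i$ be a direct summand of $F_i$ such that $P_i\otimes k$ is the span of all these classes, and let $P'_i$ be a complement. Then $\varphi_{i+1}(P_{i+1})\subset\m^oP_i\oplus\m^{o+1}P'_i$. Therefore the maps $\varphi_i$ turn the sheaves
\[
\cL_i=\big(P_i\otimes\cO_Y(n_iE)\big)\oplus\big(P'_i\otimes\cO_Y((n_i-1)E)\big)
\]
into a complex $\cL:\cL_d\to\cdots\to\cL_1$. Its restriction to $U$ is a resolution of the sheaf $I\cO_U$, with augmentation $\varphi_1$. So we obtain a map
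\[
\epsilon:\HH^0(Y,\cL)\lto\HH^0(U,\cL|_U)=H^0(U,I\cO_U)=I:\m^\infty .
\]
Let $K_0$ be its image. We claim that
\begin{equation}\label{K0}
K=I+K_0 .
\end{equation}
Indeed, Proposition~\ref{sequence} on $U$ identifies $(I:\m^\infty)/I$ with $\ker(\varphi_d\otimes H)$. Hence it identifies $K/I$ with the intersection of this kernel and $F_d\otimes H_{n_d}$. By Proposition~\ref{blowup}, this intersection is the kernel of $H^{d-1}(Y,\cL_d)\to H^{d-1}(Y,\cL_{d-1})$. By Proposition~\ref{sequence} on $Y$, the module $\HH^0(Y,\cL)$ maps onto it. This proves (\ref{K0}).
\end{Discussion}

The term $\cL_1$ is a subcomplex of $\cL$, and we write $\cL_+=\cL/\cL_1$. The following vanishing is the heart of the proof of Theorem~\ref{main}.

\begin{Proposition}\label{vanish}
In the setting of Discussion~{\rm\ref{model}}, assume that $2s\le\tau_i+\tau_{d+1-i}+c+1$ for $2\le i\le d-1$. Then $\HH^0(Y,\cL_+\otimes\cL_+)=0$.
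\end{Proposition}

\begin{proof}
The complex $\cL_+\otimes\cL_+$ consists of the sheaves $\cL_i\otimes\cL_j$ with $i,j\ge2$, in cohomological degree $2-i-j\le-2$. By Proposition~\ref{blowup} they have cohomology only in degrees $0$ and $d-1$, and
\[
T_{ij}:=H^{d-1}(Y,\cL_i\otimes\cL_j)\subset F_i\otimes F_j\otimes H .
\]
Thus the only terms of total degree zero in the hypercohomology spectral sequence are the $T_{ij}$ with $i+j=d+1$. It suffices to show that the differential
\[
\partial:\bigoplus_{i+j=d+2}T_{ij}\lto\bigoplus_{i+j=d+1}T_{ij}\qquad(2\le i,j\le d)
\]
is surjective. If $d=2$ the target is zero. Otherwise we prove by descending induction on $i\le d-1$ that $T_{ij}\subset{\rm im}\,\partial$, where $j=d+1-i$.

Our assumption says that
\[
n_i+n_j=2s-2c-\tau_i-\tau_j+d-1\le b .
\]
If the inequality is strict, then $T_{ij}=0$. If equality holds, then $T_{ij}=P_i\otimes P_j\otimes H_b$. In this case let $\sigma$ generate $H_b$, and use the notation of (\ref{coeff}). Since $H$ is injective, for each $\nu$ there is an element $h_\nu\in0:_H\m^{o+1}=H_{b+o}$ with $w_\nu h_\nu=\sigma$ and $w_\lambda h_\nu=0$ for $\lambda\ne\nu$. For $e\in P_{i+1}$ and $f\in P_j$, the element $e\otimes f\otimes h_\nu$ lies in $T_{i+1,j}$, because $n_{i+1}+n_j=b+o$. Moreover,
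\[
\partial(e\otimes f\otimes h_\nu)=e_\nu\otimes f\otimes\sigma+\theta ,
\]
where $\theta=0$ if $j=2$ and $\theta\in T_{i+1,j-1}$ otherwise. By induction $\theta\in{\rm im}\,\partial$. The elements $e_\nu\otimes f\otimes\sigma$ generate $T_{ij}$ by the choice of $P_i$.
\end{proof}

\begin{Theorem}\label{main}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge2$ with $\gr_\m(R)$ Gorenstein, and let $c$ be as above. Let $I$ be a proper ideal of finite projective dimension and let $(F_\bullet,\varphi_\bullet)$ be a minimal free resolution of $R/I$, with $I_1(\varphi_i)\subset\m^{o_i}$ for $2\le i\le d$. Write $K=I:\m^s$, where $s\geq0$.
\begin{itemize}
\item[(a)] If $s\le\tau_1+c$, then $\m^sK=\m^sI$ and $K\subset\overline I$. Moreover, if $I\subset\m^t$, then $K\subset I+\m^{\,t+\tau_1+c-s}$.
\item[(b)] If $2s\le\mu+c+1$, then $K^2=IK$.
\end{itemize}
\end{Theorem}

\begin{proof}
We use the notation of Discussion~\ref{model}. The assumption of (b) gives $2s\le2\tau_1+c+1$, and hence $s\le\tau_1+c$. So in either part $n_1\le0$, and $\varphi_1$ induces a morphism of complexes $\cL\to\cO_Y$. On $\HH^0$ this morphism gives $\epsilon$, and we denote it by $\epsilon$ as well.

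We prove (a). Multiplication by $w\in\m^s$ is a morphism $\cL\to\cL(-sE)$. Since $n_d-s=b-1$, we have $H^{d-1}(\cL_d(-sE))=0$. By Proposition~\ref{sequence}, the module $\HH^0(\cL(-sE))$ is therefore the image of
\[
H^0(\cL_1(-sE))=\m^{s-n_1}F_1\subset\m^sF_1 .
\]
Applying $\epsilon$ we obtain $wK_0\subset\m^sI$. Now (\ref{K0}) gives $\m^sK=\m^sI$. As $\m^s$ is a faithful module, the determinant trick shows that $K\subset\overline I$. If $I\subset\m^t$, then $\epsilon$ factors through $\cO_Y((n_1-t)E)$, so that $K_0\subset\m^{t-n_1}$.

To prove (b), let $u=\epsilon(\xi)$ and $v=\epsilon(\zeta)$ with $\xi,\zeta\in\HH^0(\cL)$. View $\xi$ and $\zeta$ as morphisms $\cO_Y\to\cL$ in the derived category. Their product $\xi\otimes\zeta\in\HH^0(\cL\otimes\cL)$ is mapped to $uv$ by $\epsilon\otimes\epsilon$. Consider the subcomplex $\mathcal M=\cL_1\otimes\cL+\cL\otimes\cL_1$ of $\cL\otimes\cL$ and the exact sequences
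\begin{gather*}
0\lto\mathcal M\lto\cL\otimes\cL\lto\cL_+\otimes\cL_+\lto0,\\
0\lto\cL_1\otimes\cL_1\lto(\cL_1\otimes\cL)\oplus(\cL\otimes\cL_1)\lto\mathcal M\lto0 .
\end{gather*}
We have $\HH^0(\cL_+\otimes\cL_+)=0$ by Proposition~\ref{vanish}. We also have $H^1(\cL_1\otimes\cL_1)=0$ by Proposition~\ref{blowup}. This is automatic if $d\ge3$, and if $d=2$ it holds because $2s\le 2\tau_1+c+1$ means $2n_1<b$. It follows that $\xi\otimes\zeta$ comes from $\HH^0(\cL_1\otimes\cL)\oplus\HH^0(\cL\otimes\cL_1)$.

Since $n_1\le0$, the restriction of $\epsilon\otimes\epsilon$ to $\cL_1\otimes\cL$ factors through $F_1\otimes_R\cL$. The image of $\HH^0(F_1\otimes_R\cL)=F_1\otimes_R\HH^0(\cL)$ in $R$ is $IK_0$. The same applies to $\cL\otimes\cL_1$, and so $uv\in IK_0$. Thus $K_0^2\subset IK_0$, and (\ref{K0}) gives $K^2=IK$.
\end{proof}

Taking $c=0$ we obtain the result stated in the introduction.

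\begin{Corollary}\label{regular}
Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ and let $I$ be a proper ideal. Assume that the maps in a minimal free resolution of $R/I$ satisfy $I_1(\varphi_i)\subset\m^{o_i}$ for $2\le i\le d$. Then $I:\m^s\subset\overline I$ for $s\le\tau_1$, and
\[
(I:\m^s)^2=I(I:\m^s)\qquad\text{for } s\le\lceil\mu/2\rceil .
\]
\end{Corollary}

The last bound is $o_d-1$ if $d\le3$, and it is $o_4-1+\lfloor o_3/2\rfloor$ if $d=4$. For parameter ideals one can go further, because their conormal modules are free. Special parameter ideals in the same class of rings are treated in \cite{GKMP} and \cite{A}.

\begin{Corollary}\label{parameter}
Let $R$ be as in Theorem~{\rm\ref{main}} and let $Q\subset\m^t$ be a parameter ideal, where $t\geq1$. If $2s\le d(t-1)+c+1$, then $(Q:\m^s)^2=Q(Q:\m^s)$.
\end{Corollary}

\begin{proof}
The Koszul complex shows that we may take $o_i=t$ for all $i$. Then $2s\le2\tau_1+c+1$, so Theorem~\ref{main}(a) applies to $K=Q:\m^s$. It gives $\m^sK=\m^sQ$ and $K\subset Q+\m^{d(t-1)+c+1-s}\subset Q+\m^s$. Hence $K^2\subset Q$ and $\m^sK^2\subset Q^2$. As $Q/Q^2$ is free over $R/Q$, the submodule of its elements annihilated by $\m^s$ is $QK/Q^2$.
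\end{proof}

The bound in Corollary~\ref{parameter} is sharp for $Q=(x_1^t,\ldots,x_d^t)$ in $k[\![x_1,\ldots,x_d]\!]$. There $K=Q+\m^{d(t-1)+1-s}$, and $K^2\not\subset Q$ once $2s\geq d(t-1)+2$.

\section{Sharpness of the bounds}

In this section $S=k[x_1,\ldots,x_d]$ is a polynomial ring over an arbitrary field, $\m$ is its homogeneous maximal ideal, $U=\Spec(S)\setminus\{\m\}$, and $-^*={\rm Hom}_S(-,S)$. All modules are finitely generated and graded. We fix $o_2,\ldots,o_d$ and $s$. We first construct examples among modules and then convert them into ideals.

\begin{Discussion}\label{admissible}
We use the following theorem of Eisenbud and Schreyer \cite[Theorem 0.1]{ES}, proved in characteristic zero by Eisenbud, Fl\o ystad, and Weyman \cite{EFW}. Given positive integers $a_1,\ldots,a_d$, there is a nonzero $S$-module of finite length with a minimal free resolution $A_\bullet$ such that each $A_l$ is generated in the single degree $a_1+\cdots+a_l$. We call $A_\bullet$ {\it pure with steps} $a_1,\ldots,a_d$. The module is generated in degree $0$, and its top degree is $\sum(a_l-1)$.

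We say that an $S$-module $N$ is {\it admissible} if its sheaf $\cN$ on $U$ is locally free and $N$ has a graded free resolution
\[
0\lto P_d\stackrel{\psi_d}{\lto}\cdots\stackrel{\psi_2}{\lto}P_1\lto N\lto0
\]
with $I_1(\psi_l)\subset\m^{o_l}$ for $2\le l\le d$. Such a module has positive depth. Hence it is torsion-free, and $N^{**}=H^0(U,\cN)$. Write $N^{[s]}=N:_{N^{**}}\m^s$. We call $N$ {\it defective} if
\[
N^{[s]}\cdot N^{[s]}\ne N\cdot N^{[s]},
\]
where the products are taken in the second symmetric power of the vector space $N\otimes_S{\rm Quot}(S)$. An admissible module with a defective direct summand is defective.
\end{Discussion}

\begin{Proposition}\label{defective}
If $2s\ge\tau_i+\tau_{d+1-i}+2$ for some $i$ with $2\le i\le d-1$, then there exists a defective admissible module.
\end{Proposition}

\begin{proof}
Put $j=d+1-i$ and $g=2s-1-\tau_i-\tau_j\ge1$. Let $(A_\bullet,\alpha_\bullet)$ be a pure resolution of a module $V$ with steps
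\[
o_d,\ o_{d-1},\ \ldots,\ o_{j+1},\ g,\ o_{i+1},\ \ldots,\ o_d .
\]
Here $g$ is in position $i$. The top degree of $V$ is $\tau_j+(g-1)+\tau_i=2s-2$. Let $Z=\coker\alpha_{i+1}$ be the $i$th syzygy of $V$ and let $\cZ$ be its sheaf on $U$. Then $H^{i-1}(U,\cZ)=H^i_\m(Z)\cong V$.

Since $i+j-2=d-1$, Serre duality on $\mathbb P^{d-1}_k$ says that the cup product
\[
H^{i-1}(U,\cZ)_n\times H^{j-1}(U,\cZ^*)_{-d-n}\lto H^{d-1}(U,\cO_U)_{-d}\cong k
\]
is a perfect pairing. As $V_{s-1}\ne0$, there are classes $\bar u\in H^{i-1}(U,\cZ)_{s-1}$ and $\bar v\in H^{j-1}(U,\cZ^*)_{-d-s+1}$ with $\bar u\cup\bar v\ne0$. The two cohomology modules have top degrees $2s-2$ and $-d$. So $\m^s$ annihilates both classes.

We now extend the resolution $A_d\to\cdots\to A_i$ of $Z$ to the right. Set $P_l=A_l$ for $l\geq i$, and $N_i=Z$. Suppose that $2\le l\le i$ and that $N_l$ is locally free on $U$ with projective dimension at most $d-l$. Then $N_l$ is torsion-free. Homogeneous generators of $\m^{o_l}N_l^*$ define a map from $N_l$ to a free module $P_{l-1}$. It has image in $\m^{o_l}P_{l-1}$ and is locally split injective on $U$; in particular it is injective. Let $N_{l-1}$ be its cokernel. In the end we obtain an admissible module $N'=N_1$ and an exact sequence
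\[
0\lto Z\lto P_{i-1}\lto\cdots\lto P_1\lto N'\lto0 .
\]
This sequence defines a morphism $\delta':\cN'\to\cZ[i-1]$ in the derived category of $U$. Because $i\le d-1$, it induces an isomorphism $N'^{**}/N'\cong H^{i-1}(U,\cZ)$. Hence there is $u\in N'^{[s]}$ with $\delta'(u)=\bar u$.

The dual complex $A_\bullet^*$ is pure with the steps in reverse order, so its last $d-j$ steps are $o_{j+1},\ldots,o_d$. Its $j$th syzygy module is $\coker\alpha_{i-1}^*$, whose sheaf on $U$ is $\cZ^*$. The same construction therefore yields an admissible module $N''$, a morphism $\delta'':\cN''\to\cZ^*[j-1]$ that induces $N''^{**}/N''\cong H^{j-1}(U,\cZ^*)$, and an element $v\in N''^{[s]}$ with $\delta''(v)=\bar v$.

Composing $\delta'\otimes\delta''$ with the contraction $\cZ\otimes\cZ^*\to\cO_U$ gives a linear map
\[
\lambda:H^0(U,\cN'\otimes\cN'')\lto H^{d-1}(U,\cO_U),\qquad
\lambda(y\otimes z)=\pm\,\delta'(y)\cup\delta''(z).
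\]
It vanishes on the images of $N'\otimes N''^{**}$ and $N'^{**}\otimes N''$, but not on $u\otimes v$. Now let $N=N'\oplus N''$. The projection of $\Sym^2(\cN)$ onto its summand $\cN'\otimes\cN''$ sends $uv$ to $u\otimes v$, and it sends $N\cdot N^{[s]}$ into $\ker\lambda$. Thus $uv\notin N\cdot N^{[s]}$.
\end{proof}

To arrive at $\m$-primary ideals we need $N$ to have finite colength in a free module. We achieve this by changing $N$ only in very high degrees.

\begin{Proposition}\label{free}
If there exists a defective admissible module, then there exists one whose double dual is free.
\end{Proposition}

\begin{proof}
Let $N$ be defective and admissible, with resolution $P_\bullet$, and write $H^l(P^*)$ for the cohomology of the dual complex at $P_l^*$. If $H^l(P^*)=0$ for $2\le l\le d-1$, then $N^*=\ker\psi_2^*$ is a $d$th syzygy of $\coker\psi_d^*$, and hence is free. Otherwise let $l\geq2$ be minimal with $H^l(P^*)\ne0$, so that $l\le d-1$. It suffices to construct a defective admissible module $\widetilde N$ whose resolution $\widetilde P_\bullet$ satisfies $H^m(\widetilde P^*)=0$ for $2\le m\le l$.

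The submodule $H^l(P^*)$ of $\coker\psi_l^*$ has finite length. So it embeds into a quotient $W$ of $\coker\psi_l^*$ of finite length. For $a\gg0$, the graded injective envelope of $W$ provides an embedding of $W$ into a direct sum of shifted copies of $S/(x_1^a,\ldots,x_d^a)$, whose socle degrees are those of $W$. Let $X_\bullet$ be the direct sum of Koszul complexes that resolves this sum. The basis elements of $X_h$ have degrees $-(d-h)a+O(1)$ as $a\to\infty$. Lift the map $\coker\psi_l^*\to H_0(X_\bullet)$ to a morphism of complexes with components $\beta_h:P_{l-h}^*\to X_h$ for $0\le h\le l-1$.

Put $D_m=X_{l+1-m}^*$ for $1\le m\le l+1$, and $D_m=0$ otherwise. The maps $\beta_h^*$ go from $D_m$ to $P_{m-1}$. Their mapping cone is a complex with terms $\widetilde P_m=P_m\oplus D_m$ for $1\le m\le d$, and there is an exact sequence
\[
0\lto P_\bullet\lto\widetilde P_\bullet\lto D_\bullet\lto0 .
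\]
Since $l\le d-1$, the complex $D_\bullet$ resolves a torsion-free module $M$ that is locally free on $U$. Therefore $\widetilde P_\bullet$ resolves a module $\widetilde N$ with $N\subset\widetilde N$ and $\widetilde N/N=M$. The degrees of all basis elements of $D_\bullet$ tend to infinity with $a$. So do the degrees of the new entries of the differentials, and hence $\widetilde N$ is admissible for $a\gg0$.

We have $H^m(D^*)=0$ for $2\le m\le l$, and the connecting map $H^l(P^*)\to H^{l+1}(D^*)=H_0(X_\bullet)$ is injective by construction. It follows that $H^m(\widetilde P^*)=0$ for $2\le m\le l$.

Finally, let $C$ be any integer. If $a\gg0$, then $M$ vanishes in degrees $\le C+s$. As $M$ is torsion-free, this implies that $\widetilde N=N$ and $\widetilde N^{[s]}=N^{[s]}$ in degrees $\le C$. The modules $N^{[s]}\cdot N^{[s]}$ and $N\cdot N^{[s]}$ differ in some degree $n$. For $C$ large, their components of degree $n$ do not change when $N$ is replaced by $\widetilde N$. So $\widetilde N$ is defective.
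\end{proof}

\begin{Proposition}\label{ideal}
Let $N\neq0$ be an admissible module such that $N^{**}$ is free and $\ord(I_1(\psi_l))=o_l$ for $2\le l\le d$. There is a homogeneous $\m$-primary ideal $I$ whose minimal free resolution satisfies $\ord(I_1(\varphi_l))=o_l$ for $2\le l\le d$ and for which $K=I:\m^s$ has the following properties.
\begin{itemize}
\item[(a)] If $N^{[s]}$ has smaller initial degree than $N$, then $K\not\subset\overline I$.
\item[(b)] If $N$ is defective, then $K^2\ne IK$.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $P_0=N^{**}$ and $W=P_0/N$. The module $W$ has finite length and is resolved by $P_d\to\cdots\to P_0$. Let $e_1,\ldots,e_r$ be a homogeneous basis of $P_0$, with degrees $\gamma_1,\ldots,\gamma_r$, and let $\gamma=\min\gamma_\nu$. For $a\gg0$ put $D=2^{r+1}a$ and
\[
h_\nu=x_1^{2^\nu a}\,x_2^{D+\gamma_\nu-2^\nu a},\qquad
L=(h_1,\ldots,h_r,\ x_1^{2D},\ldots,x_d^{2D}).
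\]
The minimal free resolution $G_\bullet$ of $S/L$ is the tensor product of the Koszul complex of $x_3^{2D},\ldots,x_d^{2D}$ and the Hilbert--Burch complex of a monomial ideal in $x_1,x_2$. In each of these two variables, the exponents of the generators of that monomial ideal differ by at least $a$. Thus all nonzero entries of the differentials of $G_\bullet$ have degree at least $a$. In particular, $G_l$ is generated in degrees $\ge D+\gamma+a$ for $l\ge2$.

Since $\m^aW=0$ for $a\gg0$, there is a homogeneous surjection $L\to W(-D)$ that sends $h_\nu$ to the class of $e_\nu$ and each $x_i^{2D}$ to $0$. Let $I$ be its kernel, which is an $\m$-primary ideal. Lift the surjection to maps $G_l\to P_{l-1}(-D)$ and form the mapping cone. Then cancel $P_0(-D)$ against the summand of $G_1$ that corresponds to $h_1,\ldots,h_r$. The result is a free resolution of $I$ with $F_l=P_l(-D)\oplus G_l$ for $l\ge2$. For $l\ge2$, one block of $\varphi_l$ is $\pm\psi_l$, and the degrees of all other nonzero entries tend to infinity with $a$. So for $a\gg0$ the resolution is minimal and has the required orders.

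Let $h:P_0\to L$ be the map $e_\nu\mapsto h_\nu$, which raises degrees by $D$. Fix an integer $C$ and let $a\gg0$. Then $h$ is bijective in degrees $\le C+s$, and there it identifies $N$ with $I$. The socle of $S/L$ lies in degrees $\ge D+\gamma+a-d$, so $L:\m^s$ agrees with $L$ in degrees $\le C+D$. Consequently
\begin{equation}\label{low}
h(N_n)=I_{n+D}\quad\text{and}\quad h(N^{[s]}_n)=K_{n+D}\qquad\text{for all } n\le C .
\end{equation}
For large $C$ this proves (a), because $\m^{\ord(I)}$ is integrally closed.

The exponents $(2^\nu+2^\lambda)a$ of $x_1$ in the products $h_\nu h_\lambda$, $\nu\le\lambda$, differ from one another by at least $a$. Therefore the map $\Sym^2(P_0)\to S$ induced by $h$ is injective in any given degree $n$ when $a\gg0$. If $C\ge\max\{\gamma,n-\gamma\}$, then by (\ref{low}) this map sends $(N^{[s]}\cdot N^{[s]})_n$ onto $(K^2)_{n+2D}$ and $(N\cdot N^{[s]})_n$ onto $(IK)_{n+2D}$. This proves (b).
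\end{proof}

\begin{Theorem}\label{sharp}
Let $k$ be a field, let $d\ge2$, and let $o_2,\ldots,o_d$ be positive integers. Consider the homogeneous $\m$-primary ideals $I$ of $k[x_1,\ldots,x_d]$ whose minimal free resolution satisfies $\ord(I_1(\varphi_l))=o_l$ for $2\le l\le d$.
\begin{itemize}
\item[(a)] All of these ideals satisfy $I:\m^s\subset\overline I$ if and only if $s\le\tau_1$.
\item[(b)] All of these ideals satisfy $(I:\m^s)^2=I(I:\m^s)$ if and only if $s\le\lceil\mu/2\rceil$.
\end{itemize}
\end{Theorem}

\begin{proof}
The conditions are sufficient by Corollary~\ref{regular}, applied after localizing at $\m$.

Let $A_\bullet$ be a pure resolution with steps $1,o_2,\ldots,o_d$, and let $N^0\subset A_0$ be the image of $A_1$. This module is admissible, its resolution has the exact orders $o_l$, and its double dual is $A_0$. It is generated in degree $1$, and $A_0/N^0$ has top degree $\tau_1$. If $s>\tau_1$, then $(N^0)^{[s]}=A_0$ has initial degree $0$. Now Proposition~\ref{ideal}(a) proves (a).

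As for (b), assume that $2s\ge\mu+2$. If $\mu=2\tau_1$, then $s>\tau_1$ and the ideal just constructed will do. Otherwise, Propositions~\ref{defective} and~\ref{free} give a defective admissible module $N$ with $N^{**}$ free. We apply Proposition~\ref{ideal}(b) to $N\oplus N^0$.
\end{proof}

\section{Integral dependence in arbitrary local rings}

Proposition~\ref{blowup} fails without a hypothesis on $\gr_\m(R)$. We do not treat reduction number one in that generality. For integral dependence, however, we may replace the blowup by a scheme on which a vanishing theorem is available.

\begin{Discussion}\label{cover}
Let $(A,\m)$ be a complete local domain of dimension $d$. Let $Y$ be the blowup of $\m$, with exceptional divisor $E$. If $A/\m$ has characteristic zero, let $X\to Y$ be a resolution of singularities, which exists by Hironaka's theorem. Otherwise, let $X$ be the normalization of $Y$ in an algebraic closure of its function field. We write $E$ also for the pullback of $E$ to $X$, and $H^q_E(X,-)$ for the cohomology of $R\Gamma_\m R\Gamma(X,-)$.

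Let $\mathcal M$ be the pullback to $X$ of a line bundle on $Y$ that is big and semiample over $A$. Then
\[
H^q_E(X,\mathcal M^{-1})=0\qquad\text{for } q<d .
\]
In positive residue characteristic this is Bhatt's vanishing theorem \cite{Bh}, in the form of \cite[Corollary 3.7]{BMP}. In residue characteristic zero it is Murayama's theorem that $H^q(X,\omega_X\otimes\mathcal M)=0$ for $q>0$ \cite[Theorem B(i)]{M}, combined with duality \cite[p.~188]{L1}. As $Y\to\Spec(A)$ is birational, every line bundle on $Y$ is big, including $\cO_Y$. Also, $\cO_Y(-nE)$ is globally generated for $n\ge0$. Hence
\begin{equation}\label{GR}
H^q_E(X,\cO_X(nE))=0\qquad\text{for } q<d \text{ and } n\ge0 .
\end{equation}
We abbreviate $H(n)=H^d_E(X,\cO_X(nE))$. The inclusions of sheaves induce maps $H(0)\to H(n)$ for $n\geq 0$.

Every valuation ring of ${\rm Quot}(A)$ that contains $A$ extends to a valuation ring with a center on $X$. So for an ideal $J$ of $A$, the valuative criterion gives
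\begin{equation}\label{val}
A\cap H^0(X,J\cO_X)\subset\overline J .
\end{equation}
\end{Discussion}

The next proposition is a dual form of the usual Koszul complex proof of Skoda's theorem (compare \cite{L2}).

\begin{Proposition}\label{skoda}
In the setting of Discussion~{\rm\ref{cover}}, let $x_1,\ldots,x_d$ generate a reduction of $\m$, let $s\geq0$, and let $\eta\in H(0)$. If $w\eta$ maps to zero in $H(d-1)$ for every monomial $w$ of degree $s$ in $x_1,\ldots,x_d$, then $\eta$ maps to zero in $H(s+d-1)$.
\end{Proposition}

\begin{proof}
The elements $x_l$ generate $\cO_X(-E)$. So their Koszul complex
\[
0\lto\cO_X(nE)\lto\cO_X((n-1)E)^{d}\lto\cdots\lto\cO_X((n-d)E)\lto0
\]
is exact. If $n\ge d$, then (\ref{GR}) applies to all of its terms. It follows that the cokernel of the first map has $H^{d-1}_E=0$, and hence that $H(n)\to H(n-1)^d$ is injective. Composing $s$ of these maps, we see that the monomials of degree $s$ embed $H(s+d-1)$ into a direct sum of copies of $H(d-1)$. By assumption this embedding sends the image of $\eta$ to zero.
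\end{proof}

\begin{Theorem}\label{general}
Let $(R,\m)$ be a Noetherian local ring and let $d\ge2$. Assume that $\dim\widehat R/\p\ge d$ for every minimal prime $\p$ of $\widehat R$. Let $I$ be a proper ideal. Let $(F_\bullet,\varphi_\bullet)$ be a complex of finite free modules with $F_0=R$, $H_0(F_\bullet)=R/I$, and $I_1(\varphi_i)\subset\m^{o_i}$ for $2\le i\le d$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $F_\bullet$ is a minimal free resolution, possibly infinite;
\item[(ii)] $F_i=0$ for $i>d$, and $H_i(F_\bullet)$ has finite length for $i>0$.
\end{itemize}
Then $I:\m^{\tau_1}\subset\overline I$. If $R$ is not regular and $F_\bullet$ is a finite minimal free resolution, then $I:\m^{\tau_1+1}\subset\overline I$.
\end{Theorem}

\begin{proof}
By the usual faithfully flat extensions we may assume that $R$ is complete with infinite residue field. Integral dependence can be tested modulo the minimal primes of $R$. So we fix one of them, $\p$, and write $A=R/\p$. If $\dim A>d$, we put $o_l=1$ for $d<l\le\dim A$, which does not change $\tau_1$. Thus we may assume that $\dim A=d$. Choose $x_1,\ldots,x_d\in\m$ that generate a reduction of $\m A$. If $\depth R=d$, we choose them to be a regular sequence on $R$ as well; general elements have both properties. Let $C^\bullet$ be the \v Cech complex of $\underline x=x_1,\ldots,x_d$ over $R$, and let $F'_\bullet$ be the subcomplex $F_d\to\cdots\to F_0$ of $F_\bullet$. Put $s=\tau_1$.

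\smallskip
{\it Step 1.} Let $u\in I:\m^s$. We claim that there is a class $\xi\in H^0(F'_\bullet\otimes C^\bullet)$ that maps to $u+I\in H_0(F'_\bullet)$ and is annihilated by $(\underline x)^s$.

In case (ii) we have $F'_\bullet=F_\bullet$. The modules $H_i(F_\bullet)$ with $i>0$ have no higher local cohomology, and therefore
\begin{equation}\label{iso}
H^0(F_\bullet\otimes C^\bullet)\cong H^0_{(\underline x)}(R/I).
\end{equation}
This proves the claim.

In case (i), map $\Lambda=\mathbb Z[X_1,\ldots,X_d]$ to $R$ by $X_l\mapsto x_l$. The module $\Lambda/(\underline X)^s$ is filtered by copies of $\Lambda/(\underline X)$, so it has a free resolution $G_\bullet$ of length at most $d$. The analogue of (\ref{iso}) over $\Lambda$ yields a class for $G_\bullet$ that maps to $1\in\Lambda/(\underline X)^s$ and is annihilated by $(\underline X)^s$. Multiplication by $u$ is a map $R/(\underline x)^s\to R/I$. It lifts to a morphism of complexes $G_\bullet\otimes_\Lambda R\to F_\bullet$, whose image lies in $F'_\bullet$. Let $\xi$ be the image of the class just constructed.

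\smallskip
{\it Step 2.} Let $\xi\in H^0(F'_\bullet\otimes C^\bullet)$ be any class that maps to $u+I$, where $u\in R$. Let $\eta\in F_d\otimes H^d_{(\underline x)}(R)$ be its image under the projection of $F'_\bullet$ onto $F_d$. With $X$ as in Discussion~\ref{cover}, we claim that if $\eta$ maps to zero in $F_d\otimes H(s+d-1)$, then the image of $u$ in $A$ lies in $\overline{IA}$.

Put $m_0=m_1=0$ and $m_i=o_2+\cdots+o_i$ for $2\le i\le d$, so that $m_d=s+d-1$. The maps $\varphi_i$ turn the sheaves $\mathcal E_i=F_i\otimes\cO_X(m_iE)$, $0\le i\le d$, into a complex $\mathcal E$ that contains $F'_\bullet\otimes\cO_X$. Here $\mathcal E_i$ has cohomological degree $-i$. Let $\xi'$ be the image of $\xi$ in
\[
H^0\big(C^\bullet\otimes_R R\Gamma(X,\mathcal E)\big)=\HH^0_E(X,\mathcal E).
\]
By (\ref{GR}) we have $H^i_E(X,\mathcal E_i)=0$ for $i<d$. So $\HH^0_E(X,\mathcal E)$ embeds into $H^d_E(X,\mathcal E_d)=F_d\otimes H(s+d-1)$, and hence $\xi'=0$. On the other hand, the augmentation $\mathcal E\to\cO_X/I\cO_X$ sends $\xi'$ to the section given by $u$. Therefore $u\in H^0(X,I\cO_X)$, and the claim follows from (\ref{val}).

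\smallskip
The first assertion of the theorem is now a consequence of Steps 1 and 2 and Proposition~\ref{skoda}.

\smallskip
{\it Step 3.} Assume that $R$ is not regular and that $F_\bullet$ is a finite minimal free resolution. Its length is at most $\depth R\le\dim A=d$, so (\ref{iso}) applies. For $u\in I:\m^{s+1}$ we obtain a class $\xi$ with $\m^{s+1}\eta=0$. If $F_d=0$, we are done by Step 2. Otherwise $\depth R=d$, and $\underline x$ is a regular sequence.

Let $w$ be a monomial of degree $s$ in $\underline x$. Each coordinate of $w\eta$ lies in the socle of $H^d_{(\underline x)}(R)$. So it has the form $r\kappa$, where $\kappa$ is the class of $1/(x_1\cdots x_d)$ and $r\in(\underline x):\m$. Since $R$ is not regular, $(\underline x)\ne\m$, and hence $r\in\m$. The class $\kappa$ is annihilated by $\underline x$, so it maps to zero in $H(d)$ by Proposition~\ref{skoda}. Multiplication by $r$ sends $\cO_X(dE)$ to $\cO_X((d-1)E)$. Thus $r\kappa$ maps to zero in $H(d-1)$. By Proposition~\ref{skoda} again, $\eta$ maps to zero in $F_d\otimes H(s+d-1)$, and Step 2 completes the proof.
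\end{proof}

The Koszul complex of a system of parameters in $\m^t$ satisfies condition (ii) with all $o_i=t$. If $R$ is Cohen--Macaulay, it is a minimal free resolution. This gives our last result.

\begin{Corollary}\label{WY}
Let $(R,\m)$ be a formally equidimensional Noetherian local ring of dimension $d\ge2$, of any characteristic, and let $Q\subset\m^t$ be a parameter ideal, where $t\geq1$. Then
\[
Q:\m^{(d-1)(t-1)}\subset\overline Q .
\]
If $R$ is Cohen--Macaulay and not regular, then $Q:\m^{(d-1)(t-1)+1}\subset\overline Q$.
\end{Corollary}

The examples in \cite{A} show that formal equidimensionality cannot be omitted here, and that the second exponent is attained by hypersurfaces of multiplicity two.

\end{document}
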